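\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2.9cm,bottom=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sobolev versus finer topologies]{Sobolev versus finer topologies: sublevel sets, critical groups and minimizers of nonlocal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 58E05, 35A15}
\keywords{Fractional $p$-Laplacian, local minimizers, critical groups, sublevel sets.}

\begin{document}

\begin{abstract}
We consider the energy of a fractional $p$-Laplacian problem, $1<p<\infty$, in a bounded open set, with a Carath\'eodory reaction of at most critical growth. We construct a global deformation which lowers the energy and takes every function to one as regular as a solution. It follows that local minimizers, the homotopy types of all sublevel sets, and all critical groups of any solution, isolated or not, are the same in the Sobolev topology and in every norm for which the solution operator has a dominated convergence property. In $C^{1,1}$ domains this includes the weighted $C^0$-norm. For the fractional Laplacian, the property characterizes the lower semicontinuous norms whose local minimizers are always $H^s$-local minimizers.
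\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Fix a bounded open set $\Omega\subset\R^N$ and exponents $s\in(0,1)$, $p\in(1,\infty)$. This paper concerns the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
(-\Delta)^s_p\,u=f(x,u)&\text{in }\Omega\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
Put $d\nu=|x-y|^{-N-sp}\,dx\,dy$, and let $X$ be the space of all $u\in L^p(\R^N)$ which vanish a.e.\ outside $\Omega$ and satisfy
\[
\|u\|_X^p:=\int_{\R^{2N}}|u(x)-u(y)|^p\,d\nu<\infty.
\]
The operator $L=(-\Delta)^s_p:X\to X^*$ is the differential of $E(u)=\|u\|_X^p/p$, and we write $S=L^{-1}$. For $p=2$, $L$ is a constant multiple of the fractional Laplacian.

Let $q=Np/(N-sp)$ be the critical exponent if $sp<N$, and let $q\in(p,\infty)$ be arbitrary otherwise. We also fix a function $m\ge1$ with
\[
m\in L^r(\Omega),\qquad \frac{q}{q-p}<r<\infty.
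\]
The lower bound on $r$ means $pr'<q$, and reads $r>N/(sp)$ if $sp<N$. The model case is $m=1$. The reaction $f$ is a Carath\'eodory function such that, for some $a>0$,
\begin{equation}\label{gc}
|f(x,t)|\le a\big(m(x)+|t|^{q-1}\big)\qquad\text{for a.e.\ $x\in\Omega$ and all $t\in\R$.}
\end{equation}
By a solution of \eqref{bvp} we mean a critical point of the $C^1$ functional
\[
\Phi(u)=E(u)-\int_\Omega F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,\tau)\,d\tau.
\]

For the Laplacian, Brezis \& Nirenberg \cite{BN} discovered that $C^1$-local minimizers of the energy are $H^1$-local minimizers; see \cite{GPM,BIU} for the $p$-Laplacian. In the fractional setting $C^1$ is replaced by the space $C^0_\delta(\overline\Omega)$ of those $u$ for which $u/\delta^s$ extends continuously to $\overline\Omega$, normed by $\|u/\delta^s\|_\infty$, where $\delta(x)={\rm dist}(x,\R^N\setminus\Omega)$. Iannizzotto, Mosconi \& Squassina \cite[Theorem 1.1]{IMS} proved that $\Phi$ has the same local minimizers in $X$ and in $C^0_\delta(\overline\Omega)$ when $p=2$, $m=1$ and $\partial\Omega$ is $C^{1,1}$ (a special case is in \cite{BCSS}). They extended this to $p\ge2$ in \cite{IMS2}, and Iannizzotto \& Mosconi \cite{IM1} covered all $p>1$.

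These theorems suggest two questions. The first is whether the change of topology is equally harmless for the other critical points. Chang \cite{C} showed that for the Laplacian, with $f$ of class $C^1$, an isolated critical point has the same critical groups in $H^1_0$ and in $C^1_0$. Abstract versions in Hilbert spaces, also based on second order information, can be found in \cite{Lu}. Such information is not available for \eqref{bvp}. A theorem of Palais \cite{P} compares the homotopy type of an \emph{open} subset of $X$ with that of its trace on a dense subspace, but critical groups are defined through closed sublevel sets at a critical level. The second question is which norms can take the place of that of $C^0_\delta(\overline\Omega)$. We answer the first question for all $p$. We answer the second for all lower semicontinuous norms if $p=2$, and for the solid ones if $p\ne2$.

We call \emph{test space} a linear subspace $Y\subseteq X$ with a norm $\|\cdot\|_Y$ for which the embedding $Y\hookrightarrow L^q(\Omega)$ is continuous. This norm need not be complete, nor comparable with that of $X$. We set $\|v\|_Y=\infty$ for $v\in X\setminus Y$. A function $u_0\in X$ is a \emph{$Y$-local minimizer} if $\Phi(u_0+v)\ge\Phi(u_0)$ whenever $\|v\|_Y$ is small enough.

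Let $\G$ be the set of measurable functions $g$ with $g/m\in L^\infty(\Omega)$. We write $g_n\rightsquigarrow g$ if $g_n\to g$ a.e.\ and $|g_n|\le Cm$ with $C$ independent of $n$. A test space $Y$ is \emph{regular} if
\begin{equation}\label{reg}
g_n\rightsquigarrow g\quad\Longrightarrow\quad\|Sg_n-Sg\|_Y\to0.
\end{equation}
This condition does not involve $f$. In every $\Omega$, the spaces $X$, $(X,\|\cdot\|_q)$ and $(X\cap L^\infty(\Omega),\|\cdot\|_\infty)$ are regular. So is $X\cap C^0_\delta(\overline\Omega)$ if $\partial\Omega$ is $C^{1,1}$ and $r>N/s$ (see Section \ref{app}).

\begin{thm}\label{def}
Let $f$ satisfy \eqref{gc}. There exists a map $R:X\to X$ such that:
\begin{itemize}
\item[$(i)$] $Ru=u$ if and only if $u$ solves \eqref{bvp};
\item[$(ii)$] if $Ru\ne u$, then $t\mapsto\Phi((1-t)u+tRu)$ is strictly decreasing on $[0,1]$;
\item[$(iii)$] for every regular test space $Y$, $R$ maps $(X,\|\cdot\|_q)$ continuously into $Y$.
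\end{itemize}
\end{thm}

\noindent
We say that $A\subseteq X$ is a \emph{sublevel set} if $\{\Phi<c\}\subseteq A\subseteq\{\Phi\le c\}$ for some $c\in[-\infty,\infty]$. We write $A_Y$ for $A\cap Y$ with the topology of $Y$. The critical groups in $Y$ of a solution $u_0$ are the singular homology groups, with arbitrary coefficients,
\[
C_j(\Phi|_Y,u_0)=H_j\big(A_Y,A_Y\setminus\{u_0\}\big),\qquad A=\{\Phi\le\Phi(u_0)\}.
\]

\begin{thm}\label{main}
Let $f$ satisfy \eqref{gc}, and let $Y$, $Z$ be regular test spaces. Then:
\begin{itemize}
\item[$(i)$] the $Y$-local and the $Z$-local minimizers of $\Phi$ coincide;
\item[$(ii)$] for all sublevel sets $B\subseteq A$, the map $R:(A_Y,B_Y)\to(A_Z,B_Z)$ is a homotopy equivalence of pairs, through homotopies which keep the solutions fixed;
\item[$(iii)$] $C_j(\Phi|_Y,u_0)\cong C_j(\Phi|_Z,u_0)$ for every solution $u_0$ and every $j\ge0$.
\end{itemize}
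\end{thm}

\noindent
The theorems of \cite{IMS,IMS2,IM1} are assertion $(i)$ for $m=1$, $Y=X\cap C^0_\delta(\overline\Omega)$ and $Z=X$. Assertions $(ii)$ and $(iii)$ appear to be new already in the setting of \cite{IMS}. They require no Palais--Smale condition, no isolation of critical points, and nothing beyond continuity of $f(x,\cdot)$.

Our last main result shows that \eqref{reg} is the right hypothesis. We say that $Y$ is \emph{solid} if $\|v\|_Y\le\|w\|_Y$ whenever $v,w\in X$ and $|v|\le|w|$, as happens for weighted $L^\infty$-norms.

\begin{thm}\label{char}
Let $Y$ be a test space such that $\|\cdot\|_Y:X\to[0,\infty]$ is lower semicontinuous. Consider the assertions:
\begin{itemize}
\item[$(a)$] $Y$ is regular;
\item[$(b)$] for every $f$ satisfying \eqref{gc}, some continuous map $X\to Y$ fixes all the solutions of \eqref{bvp};
\item[$(c)$] for every $f$ satisfying \eqref{gc}, each $Y$-local minimizer of $\Phi$ is an $X$-local minimizer.
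\end{itemize}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)$. If $p=2$, or if $Y$ is solid, all three are equivalent.
\end{thm}

\noindent
For instance, in the setting of \cite{IMS} the norm $\|u/\delta^s\|_{C^{0,\alpha}(\overline\Omega)}$ has property $(c)$ exactly when $\alpha<s$. The norm $\|(-\Delta)^su\|_{L^\sigma(\Omega)}$, $\sigma\ge2$, has it exactly when $\sigma<\infty$.

The proofs in \cite{BN,IMS,IMS2,IM1} minimize the energy on small balls, and so do not produce a continuous map. We define $R$ instead by one step of a proximal scheme, in the spirit of Moreau \cite{M}. It is a nonlinear variant of the map $(L+\lambda)^{-1}(f(\cdot,u)+\lambda u)$ of monotone iteration \cite{A}, with the Lipschitz constant $\lambda$ replaced by the modulus of continuity of $f(x,\cdot)$. Critical growth is handled by truncating at a height which depends continuously on $u$.

Section \ref{pre} collects some facts about $S$, and Section \ref{apb} contains the \emph{a priori} bound for the proximal problem. Theorems \ref{def} and \ref{main} are proved in Section \ref{pf1}, and Theorem \ref{char} in Section \ref{pf2}. Section \ref{app} treats concrete spaces, truncations and the optimal growth, and Section \ref{fin} contains comments and an open question.

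\section{Preliminary results}\label{pre}

\noindent
We denote by $\|\cdot\|_\sigma$ the norm of $L^\sigma(\Omega)$. Inequalities between functions hold almost everywhere. With $J(t)=|t|^{p-2}t$,
\[
\langle Lu,v\rangle=\int_{\R^{2N}}J(u(x)-u(y))\,(v(x)-v(y))\,d\nu.
\]
The space $X$ is isometric to a closed subspace of $L^p(\nu)$, hence it is uniformly convex and uniformly smooth. Its duality map $L$ is therefore a strictly monotone homeomorphism onto $X^*$. The fractional Sobolev and Rellich theorems \cite{DPV}, applied in a ball containing $\Omega$, give
\begin{equation}\label{sob}
\|u\|_q^p\le C_0\|u\|_X^p,
\end{equation}
and show that $X\hookrightarrow L^\sigma(\Omega)$ is compact for $\sigma<q$. As $r'<q$, we have $L^r(\Omega)\hookrightarrow X^*$. Since $g_n\rightsquigarrow g$ implies convergence in $L^r(\Omega)$, the spaces $X$ and $(X,\|\cdot\|_q)$ are regular.

For $k\ge0$ set
\[
T_kt=\max\{-k,\min\{t,k\}\},\qquad G_kt=t-T_kt.
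\]
Both functions are nondecreasing and their sum is the identity. Hence, for $u\in X$,
\begin{equation}\label{trunc}
E(u)\ge E(T_ku)+E(G_ku),\qquad\langle Lu,G_ku\rangle\ge\|G_ku\|_X^p.
\end{equation}

\begin{lem}\label{dense}
A regular test space $Y$ contains $S(\G)$ and is dense in $X$.
\end{lem}
\begin{proof}
Let $g\in\G$. If $t_n\to t$, then $S(t_ng)-S(tg)\in Y$ for large $n$ by \eqref{reg}. Thus $\{t\in\R:S(tg)\in Y\}$ is open and closed. It contains $0$, so $Sg\in Y$. By reflexivity and the Hahn--Banach theorem, $L^\infty(\Omega)$ is dense in $X^*$. Hence $S(\G)$ is dense in $X$.
\end{proof}

\begin{lem}\label{linf}
The map $S$ is continuous from $L^r(\Omega)$ to $L^\infty(\Omega)$. In particular, $(X\cap L^\infty(\Omega),\|\cdot\|_\infty)$ is regular.
\end{lem}
\begin{proof}
Let $\mu\ge p$ and $\sigma=\mu q/p$. Suppose that $w\in X\cap L^\sigma(\Omega)$ and $h\in L^r(\Omega)$ satisfy
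\begin{equation}\label{st}
\int_{\R^{2N}}|G_lw(x)-G_lw(y)|^\mu\,d\nu\le\int_\Omega|h|\,|G_lw|\,dx\qquad\text{for all }l\ge0.
\end{equation}
Put $A_l=\{|w|>l\}$. The Sobolev inequality for $W^{sp/\mu,\mu}$ and H\"older's inequality give $\|G_lw\|_\sigma^{\mu-1}\le C\|h\|_r|A_l|^{1/r'-1/\sigma}$. So, for $l'>l$,
\[
(l'-l)^\sigma|A_{l'}|\le C\|h\|_r^{\sigma/(\mu-1)}|A_l|^{\kappa},\qquad\kappa=\frac{\sigma/r'-1}{\mu-1}.
\]
Here $\kappa>1$ because $q>pr'$. Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} yields $\|w\|_\infty\le C\|h\|_r^{1/(\mu-1)}$.

By \eqref{trunc}, inequality \eqref{st} holds for $w=Sg$, $h=g$ and $\mu=p$. Thus $S$ maps bounded subsets of $L^r(\Omega)$ into bounded subsets of $L^\infty(\Omega)$. Now take $\mu=\max\{p,2\}$. On bounded intervals we have $|J(t)-J(t')|\ge c|t-t'|^{\mu-1}$ with $c>0$. If $g,\tilde g$ lie in a bounded subset of $L^r(\Omega)$, testing the difference of the two equations shows that \eqref{st} holds for $w=Sg-S\tilde g$ and $h=(g-\tilde g)/c$. The conclusion follows.
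\end{proof}

\noindent
Strong comparison principles for continuous functions are proved in \cite{J,IMP}. We need the following almost everywhere version.

\begin{lem}\label{scp}
If $g,\tilde g\in\G$, $g\le\tilde g$ and $g\ne\tilde g$, then $Sg<S\tilde g$ a.e.\ in $\Omega$.
\end{lem}
\begin{proof}
Let $u=Sg$, $v=S\tilde g$ and $w=v-u\ne0$. The function
\[
D(x,y)=J(v(x)-v(y))-J(u(x)-u(y))
\]
is antisymmetric and has the same sign as $w(x)-w(y)$. Testing with the negative part of $w$ gives $w\ge0$. Next take $0\le\psi\in C^\infty_c(\Omega)$, put $\chi_\eps=(1-w/\eps)_+$, and test with $\psi\chi_\eps\in X$. We obtain
\[
\int_{\{w(x)>w(y)\}}D\,\psi(y)\big(\chi_\eps(y)-\chi_\eps(x)\big)\,d\nu
\le\int_{\{w(x)>w(y)\}}D\,\big(\psi(x)-\psi(y)\big)\chi_\eps(x)\,d\nu.
\]
On the domain of integration $w(x)>0$, so $\chi_\eps(x)\to0$ as $\eps\to0$. Since $D\in L^{p'}(\nu)$, the right-hand side tends to $0$ by dominated convergence. The integrand on the left is nonnegative, and Fatou's lemma gives
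\[
\int_{\{w(x)>0=w(y)\}}D\,\psi(y)\,d\nu=0.
\]
Here $D>0$, and $\{w>0\}$ has positive measure. Hence $\psi=0$ a.e.\ on $\{w=0\}$. As $\psi$ is arbitrary, $w>0$ a.e.\ in $\Omega$.
\end{proof}

\section{A priori bounds}\label{apb}

\noindent
Let $f$ satisfy \eqref{gc}. For $k\ge1$ and $\rho\ge0$ define
\begin{gather*}
f_k(x,t)=f(x,T_kt),\qquad M_k(x)=a\big(m(x)+k^{q-1}\big),\\
\omega_k(x,\rho)=\max\big\{|f(x,t)-f(x,t')|:\ |t|,|t'|\le k,\ |t-t'|\le\rho\big\}.
\end{gather*}
Then $|f_k|\le M_k$, $\omega_k\le2M_k$, $\omega_k(x,0)=0$, and
\begin{equation}\label{mod}
|f_k(x,t)-f_k(x,t')|\le\omega_k(x,|t-t'|)\qquad\text{for all }t,t'\in\R.
\end{equation}
The function $\omega_k(x,\rho)$ is measurable in $x$ and nondecreasing in $\rho$. For a.e.\ $x$ it is jointly continuous in $(k,\rho)$, because $f(x,\cdot)$ is locally uniformly continuous. Put
\[
\Lambda=2^{q+1}+3,\qquad\beta_k(x,t)={\rm sgn}(t)\,\omega_k(x,|t|)+\Lambda M_k(x)\,T_1t.
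\]
Thus $\beta_k(x,t)$ is odd and nondecreasing in $t$, and jointly continuous in $(k,t)$. Given $u\in X$, consider the problem
\begin{equation}\label{prox}
Lz=f_k(x,u)+\beta_k(x,u-z),\qquad z\in X.
\end{equation}
It is the Euler equation of the coercive, strictly convex $C^1$ functional
\[
z\mapsto E(z)-\int_\Omega f_k(x,u)z\,dx+\int_\Omega\int_0^{u-z}\beta_k(x,t)\,dt\,dx.
\]
So it has exactly one solution $z=R_ku$, and
\begin{equation}\label{Lz}
|Lz|\le(\Lambda+3)M_k.
\end{equation}

The point of the next estimate is that $\eta_0$ does not depend on $k$. A similar smallness condition appears in the bounds for solutions of critical problems, see \cite[Theorem 3.2]{IMS}.

\begin{prop}\label{bound}
There exists $\eta_0>0$ such that, for all $k\ge16$ and $u\in X$,
\[
\|G_{k/8}u\|_q\le\eta_0\quad\Longrightarrow\quad\|R_ku\|_\infty\le k/2.
\]
\end{prop}
\begin{proof}
Let $z=R_ku$ and $U=|G_{k/8}u|$. All constants below are independent of $k$ and $u$.

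Consider a point where $z>k/4$. If $u\le z-1$, then $\beta_k(x,u-z)\le-\Lambda M_k$, and the right-hand side of \eqref{prox} is negative. Otherwise $u>z-1>3k/16$, so that
\[
k\le16\,U,\qquad G_{k/4}z\le u+1-k/4\le U.
\]
The points where $z<-k/4$ are treated symmetrically. Testing \eqref{prox} with $G_{k/4}z$, and using \eqref{sob}, \eqref{trunc} and \eqref{Lz}, we get
\begin{equation}\label{start}
\|G_{k/4}z\|_q^p\le C\int_\Omega(mU+U^q)\,dx\le C(\eta_0+\eta_0^q).
\end{equation}

We continue with De Giorgi's iteration. For $j\ge0$ set
\[
l_j=k/2-2^{-j-2}k,\qquad w_j=|G_{l_j}z|,\qquad y_j=\|w_j\|_q^q.
\]
Where $w_{j+1}>0$ we have $1\le k\le2^{j+3}w_j$. Hence both $k^{q-1}w_{j+1}$ and $w_{j+1}^{r'}$ are at most $2^{(j+3)q}w_j^q$. Testing with $G_{l_{j+1}}z$ gives
\[
y_{j+1}^{p/q}\le C\int_\Omega(m+k^{q-1})w_{j+1}\,dx\le C\,2^{jq}\big(y_j^{1/r'}+y_j\big).
\]
If $y_0\le1$, then $y_j\le1$ for all $j$, and so $y_{j+1}\le Cb^jy_j^{q/(pr')}$ with $b=2^{q^2/p}$. Since $q/(pr')>1$, it follows that $y_j\to0$ provided $y_0$ is below a positive threshold independent of $k$ and $u$. By \eqref{start} this holds for small $\eta_0$, and then $|z|\le k/2$.
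\end{proof}

\section{Proofs of Theorems \ref{def} and \ref{main}}\label{pf1}

\noindent
{\bf Proof of Theorem \ref{def}.}
Fix $\eta\in(0,\eta_0]$ such that
\begin{equation}\label{eta}
3\cdot2^qa\,\eta^{q-p}\le\frac1{2pC_0},
\end{equation}
and define
\[
k(u)=\min\big\{k\ge16:\ \|G_{k/8}u\|_q\le\eta\big\},\qquad Ru=R_{k(u)}u.
\]
The quantity $\|G_{k/8}u\|_q$ is jointly continuous in $k$ and $u\in L^q(\Omega)$. As a function of $k$ it tends to $0$, and it decreases strictly as long as it is positive. So $k(u)$ is well defined. Moreover, $\|G_{k/8}u\|_q>\eta$ for $16\le k<k(u)$ and $\|G_{k/8}u\|_q<\eta$ for $k>k(u)$. For fixed $k$ these strict inequalities persist under small perturbations of $u$. Hence $k(\cdot)$ is continuous for the $L^q$-norm.

\smallskip
\noindent
\emph{Step 1: the energy inequality.}
Let $u\in X$, $k=k(u)$, $z=Ru$ and $v=u-z$. For $t\in(0,1]$ put $u_t=z+tv$. We claim that
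\begin{equation}\label{key}
\langle\Phi'(u_t),v\rangle\ge\frac12\langle Lu_t-Lz,v\rangle.
\end{equation}
Set
\[
w=tv,\quad h=G_ku_t,\quad A=\{|u_t|>k\},\quad I=\int_AM_k|w|\,dx,\quad D=\langle Lu_t-Lz,w\rangle.
\]
By Proposition \ref{bound}, $|z|\le k/2$. Since $u_t$ lies between $z$ and $u$, we have $|h|\le|G_ku|$, and so $\|h\|_q\le\eta$. Also,
\begin{equation}\label{onA}
|h|+k/2\le|w|\le|h|+3k/2\qquad\text{on }A.
\end{equation}
By \eqref{prox},
\[
\langle\Phi'(u_t),w\rangle=D+\int_\Omega\big(f_k(x,u)-f_k(x,u_t)+\beta_k(x,v)\big)w\,dx-\int_A\big(f(x,u_t)-f_k(x,u_t)\big)w\,dx.
\]
We estimate the three terms separately.

As $|u-u_t|\le|v|$, inequality \eqref{mod} shows that the first integrand is at least $\Lambda M_k|T_1v|\,|w|$. On $A$ we have $|v|\ge|w|\ge1$. So the first integral is at least $\Lambda I$.

On $A$ we have $|u_t|=k+|h|$, whence
\[
|f(x,u_t)-f_k(x,u_t)|\le2a\big(m+|u_t|^{q-1}\big)\le2^qM_k+2^qa\,|h|^{q-1}{\bf 1}_{\{|h|>k\}}.
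\]
By \eqref{onA}, $|w|\le3|h|$ where $|h|>k$. Using \eqref{eta}, we see that the second integral is at most
\[
2^qI+3\cdot2^qa\|h\|_q^q\le2^qI+\frac{\|h\|_q^p}{2pC_0}.
\]

Finally, by \eqref{trunc} and the convexity of $E$,
\[
\langle Lu_t,w\rangle\ge E(u_t)-E(z)\ge E(h)+E(T_ku_t)-E(z)\ge E(h)+\langle Lz,w-h\rangle.
\]
Together with \eqref{sob}, \eqref{Lz} and \eqref{onA}, this gives
\[
D\ge E(h)-\langle Lz,h\rangle\ge\frac{\|h\|_q^p}{pC_0}-(\Lambda+3)I.
\]
We apply this bound to one half of $D$ and add up the estimates:
\[
\langle\Phi'(u_t),w\rangle\ge\frac D2+\Big(\Lambda-2^q-\frac{\Lambda+3}2\Big)I=\frac D2.
\]
Dividing by $t$ proves \eqref{key}.

\smallskip
\noindent
\emph{Step 2: proof of $(i)$ and $(ii)$.}
If $v\ne0$, the right-hand side of \eqref{key} is positive, since $L$ is strictly monotone. This proves $(ii)$, and for $t=1$ it shows that $u$ is not a solution. If $v=0$, then $|u|\le k/2$ and \eqref{prox} reads $Lu=f(x,u)$. This proves $(i)$.

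\smallskip
\noindent
\emph{Step 3: proof of $(iii)$.}
By \eqref{Lz} and Lemma \ref{dense}, $R$ takes values in $Y$. Let $u_n,u\in X$ with $\|u_n-u\|_q\to0$. It suffices to show that $Ru_n\to Ru$ in $Y$ along a subsequence. Put $z_n=Ru_n$. Since $k_n:=k(u_n)\to k:=k(u)$, \eqref{Lz} gives $|Lz_n|\le Cm$. So $(z_n)$ is bounded in $X$, and along a subsequence $u_n\to u$ and $z_n\to z$ a.e., for some $z\in X$. Then
\[
Lz_n=f_{k_n}(x,u_n)+\beta_{k_n}(x,u_n-z_n)\rightsquigarrow g:=f_k(x,u)+\beta_k(x,u-z).
\]
Consequently $z_n\to Sg$ both in $X$ and in $Y$. Thus $z=Sg$ solves \eqref{prox}, and $z=Ru$ by uniqueness.\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.}
Every solution is fixed by $R$, and hence belongs to $Y\cap Z$.

$(i)$ Let $u_0$ be a $Y$-local minimizer. Then $\Phi'(u_0)$ vanishes on $Y$, so $u_0$ is a solution by Lemma \ref{dense}, and $Ru_0=u_0$. If $\|u-u_0\|_Z$ is small, then so is $\|u-u_0\|_q$, and hence so is $\|Ru-u_0\|_Y$. Therefore
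\[
\Phi(u)\ge\Phi(Ru)\ge\Phi(u_0).
\]
The converse follows by exchanging $Y$ and $Z$.

$(ii)$ Put $H(t,u)=(1-t)u+tRu$. By Theorem \ref{def}, either $H(t,u)=u$ or $\Phi(H(t,u))<\Phi(u)$. So $H(t,\cdot)$ maps every sublevel set into itself, and it fixes the solutions. As $Y$ and $Z$ embed in $L^q(\Omega)$, the map $R$ is continuous from each of them into each of them. The composition
\[
(A_Y,B_Y)\xrightarrow{\ R\ }(A_Z,B_Z)\xrightarrow{\ R\ }(A_Y,B_Y)
\]
is joined to the identity by the homotopies $H(t,u)$ and $H(t,Ru)$, which are continuous in $Y$. The same is true with $Y$ and $Z$ exchanged.

$(iii)$ Apply $(ii)$ to $A=\{\Phi\le\Phi(u_0)\}$ and $B=A\setminus\{u_0\}$, which are both sublevel sets.\qed

\section{Proof of Theorem \ref{char}}\label{pf2}

\noindent
Theorems \ref{def} and \ref{main} show that $(a)$ implies $(b)$ and $(c)$. For the converse implications we use the fact that, by lower semicontinuity, the sets $\{u\in X:\|u-u_0\|_Y>\rho\}$ are open in $X$. All the reactions constructed below satisfy $|f|\le Cm$.

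\medskip
\noindent
{\bf Proof that $(b)$ implies $(a)$.}
If $(a)$ fails, there are $g_n\rightsquigarrow g$ and $\rho>0$ such that $\|Sg_n-u_0\|_Y>\rho$ for all $n\ge1$, where $u_0=Sg$. Given $n$ and $w\in X$, the subsets $\{S(g_n+c)=w\}$ of $\Omega$, for $c\in\R$, are pairwise disjoint up to null sets by Lemma \ref{scp}. So only countably many of them have positive measure. Adding to $g_n$ small constants $c_n\to0$, chosen inductively, we may thus assume that $u_0$ and the functions $u_n=Sg_n$ take pairwise distinct values at a.e.\ point of $\Omega$, while still $\|u_n-u_0\|_Y>\rho$.

By Lemma \ref{linf}, $u_n\to u_0$ in $L^\infty(\Omega)$ as well as in $X$. Hence, for $n\ge1$,
\[
d_n(x):=\frac12\inf_{j\ge0,\ j\ne n}|u_j(x)-u_n(x)|>0\qquad\text{a.e.\ in }\Omega.
\]
Define
\[
f(x,t)=g(x)+\sum_{n\ge1}\big(g_n(x)-g(x)\big)\Big(1-\frac{|t-u_n(x)|}{d_n(x)}\Big)_+.
\]
For a.e.\ $x$ the summands are nonzero on disjoint intervals, and their heights tend to $0$. So $f$ is a Carath\'eodory function with $|f|\le Cm$, and every $u_n$, $n\ge0$, solves \eqref{bvp}. Then $(b)$ forces $\|u_n-u_0\|_Y\to0$, a contradiction.\qed

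\medskip
\noindent
The main step towards $(c)\Rightarrow(a)$ holds for all $p$ and does not use solidity. It relies on the classical principle that the leaves of a field of extremals are minimizers; see \cite{CEF} for a nonlocal theory. We verify this directly in our situation.

\begin{prop}\label{mono}
Let $Y$ be as in Theorem \ref{char} and assume $(c)$. If $g_n\rightsquigarrow g$ and the sequence $(g_n)$ is monotone, then $\|Sg_n-Sg\|_Y\to0$.
\end{prop}
\begin{proof}
Since $S$ is odd, we may suppose that $(g_n)$ is nonincreasing. Put $u_0=Sg$ and $u_n=Sg_n$. If the conclusion fails, then after passing to a subsequence there is $\rho>0$ with
\[
u_n\notin B:=\{u\in X:\ \|u-u_0\|_Y\le\rho\}\qquad\text{for all }n\ge1.
\]
Adding small constants which decrease strictly to $0$, we may also assume that $g_n>g_{n+1}$. We shall construct an energy which is minimized on $B$ by $u_0$, and is lower at every $u_n$. Since $u_n\to u_0$ in $X$, this contradicts $(c)$.

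\smallskip
\noindent
\emph{Step 1: a curve of global minimizers.}
Define $\gamma_t$ for $t\in[0,1]$ by $\gamma_0=g$, $\gamma_{1/n}=g_n$, and affine interpolation on each interval $[1/(n+1),1/n]$. Let $\varphi_t=S\gamma_t$. By Lemmas \ref{linf} and \ref{scp}, the curve $t\mapsto\varphi_t$ is uniformly continuous in $L^\infty(\Omega)$ and strictly increasing. We choose representatives for rational $t$ and extend by continuity. Then, for a.e.\ $x\in\Omega$, the function $t\mapsto\varphi_t(x)$ is continuous and strictly increasing. Let $\theta(x,\cdot)$ be its inverse, extended by $0$ below $u_0(x)$ and by $1$ above $u_1(x)$. It is a Carath\'eodory function, since $\{\theta(\cdot,\tau)<t\}=\{\varphi_t>\tau\}$ for $t\in(0,1]$. For $\lambda\in(0,1]$ set
\[
f^\lambda(x,\tau)=\gamma_{\lambda\theta(x,\tau)}(x),
\]
and let $\Phi^\lambda$ be the corresponding energy. As $|f^\lambda|\le Cm$, this energy is coercive and sequentially weakly lower semicontinuous, so it has a global minimizer.

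Let $\lambda<1$ and let $u$ be a critical point of $\Phi^\lambda$. Then $\gamma_0\le Lu\le\gamma_1$, so $\varphi_0\le u\le\varphi_1$. If $u\le\varphi_t$, then $Lu\le\gamma_{\lambda t}$, and hence $u\le\varphi_{\lambda t}$. Iterating, we find $u=u_0$. Thus $u_0$ minimizes $\Phi^\lambda$. Letting $\lambda\to1$, we see by dominated convergence that $u_0$ minimizes $\Phi^1$.

Let $F^1$ be the primitive of $f^1$, and let $t<t'$. By convexity, both $E(\varphi_{t'})-E(\varphi_t)$ and $\int_\Omega(F^1(x,\varphi_{t'})-F^1(x,\varphi_t))\,dx$ lie between $\int_\Omega\gamma_t(\varphi_{t'}-\varphi_t)\,dx$ and $\int_\Omega\gamma_{t'}(\varphi_{t'}-\varphi_t)\,dx$. Therefore
\[
|\Phi^1(\varphi_{t'})-\Phi^1(\varphi_t)|\le\|\varphi_{t'}-\varphi_t\|_\infty\int_\Omega(\gamma_{t'}-\gamma_t)\,dx.
\]
Summing over finer and finer partitions shows that $\Phi^1(\varphi_t)$ is constant in $t$. So every $\varphi_t$ minimizes $\Phi^1$.

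\smallskip
\noindent
\emph{Step 2: selecting the sequence.}
Define
\[
P(x,\tau)=(\tau-u_{n+1}(x))^2(u_n(x)-\tau)^2\qquad\text{if }u_{n+1}(x)\le\tau\le u_n(x),\ n\ge1,
\]
and $P(x,\tau)=0$ for all other $\tau$. Then $P(x,\cdot)\in C^1(\R)$, and $\partial_\tau P$ is a bounded Carath\'eodory function. The functional
\[
\Psi(u)=\Phi^1(u)-\Phi^1(u_0)+\int_\Omega P(x,u)\,dx
\]
is nonnegative and vanishes at every $u_n$, $n\ge0$.

It has no other zeros. Indeed, if $\Psi(u)=0$, then $u$ minimizes $\Phi^1$, so $Lu=f^1(x,u)$ and $u_0\le u\le u_1$. Since $P(x,u)=0$, we have $u(x)\in\{u_n(x):n\ge0\}$ a.e. If $u\ne u_0$, let $n\ge1$ be the least index such that $u=u_n$ on a subset of $\Omega$ of positive measure. Then $u\le u_n$, so $Lu\le g_n$, and Lemma \ref{scp} gives $u=u_n$.

We claim that, for every neighborhood $V$ of $u_0$ in $X$,
\begin{equation}\label{gap}
\inf_{B\setminus V}\Psi>0.
\end{equation}
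Let $v_j\in B$ and $\Psi(v_j)\to0$. The set $B$ is closed and convex. The functional $\Psi$ is coercive, and $\Psi-E$ is sequentially weakly continuous because $X\hookrightarrow L^{r'}(\Omega)$ is compact. So a subsequence of $(v_j)$ converges weakly to a zero of $\Psi$ in $B$, which can only be $u_0$. Along it $E(v_j)\to E(u_0)$, so the convergence is strong by uniform convexity. This proves \eqref{gap}.

\smallskip
\noindent
\emph{Step 3: perturbation.}
For $j\ge1$ choose $\zeta_j\in C^1(\R)$ vanishing exactly on $[-1/j,1/j]$, with $0\le\zeta_j\le1$ and $|\zeta_j'|\le1$. Up to an additive constant, $\Psi(u)-\int_\Omega\zeta_j(u-u_0)\,dx$ is the energy of a reaction bounded by $Cm$, and $u_0$ is a local minimizer of it for the $L^\infty$-norm. By Lemma \ref{linf} and Theorem \ref{main}$(i)$, $u_0$ is also an $X$-local minimizer. Together with \eqref{gap}, this gives $C_j\ge1$ such that
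\[
\int_\Omega\zeta_j(u-u_0)\,dx\le C_j\Psi(u)\qquad\text{for all }u\in B.
\]
The function $\zeta=\sum_j2^{-j}\zeta_j/C_j$ is $C^1$, has bounded derivative, and vanishes only at $0$. Then $\tilde\Phi(u)=\Psi(u)-\int_\Omega\zeta(u-u_0)\,dx$ satisfies
\[
\tilde\Phi\ge0=\tilde\Phi(u_0)\ \text{ on }B,\qquad\tilde\Phi(u_n)<0\ \text{ for all }n\ge1.
\]
Up to a constant, $\tilde\Phi$ is the energy of $f^1(x,\tau)-\partial_\tau P(x,\tau)+\zeta'(\tau-u_0(x))$. This is the required contradiction.
\end{proof}

\noindent
{\bf Proof that $(c)$ implies $(a)$.}
Let $g_n\rightsquigarrow g$.

\smallskip
\noindent
$\bullet$ \emph{$Y$ is solid.} Put $\overline g_n=\sup_{j\ge n}g_j$ and $\underline g_n=\inf_{j\ge n}g_j$. By comparison,
\[
|Sg_n-Sg|\le(S\overline g_n-Sg)+(Sg-S\underline g_n).
\]
The right-hand side tends to $0$ in $Y$ by Proposition \ref{mono}.

\smallskip
\noindent
$\bullet$ \emph{$p=2$.} Now $S$ is linear. Put $h_n=g_n-g$, and suppose that $\|Sh_n\|_Y>\rho>0$ along a subsequence. For each of its terms there is $\eps_n>0$ such that $\|S(h_n{\bf 1}_A)\|_Y>\rho$ whenever $|\Omega\setminus A|<\eps_n$. Since $h_n\to0$ in measure, after extracting again and relabeling we have
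\[
\big|\{|h_j|>2^{-j}\}\big|<2^{-j}\eps_n\qquad\text{for all }j>n.
\]
Let $A_n=\{|h_j|\le2^{-j}\text{ for all }j>n\}$ and $\tilde h_n=h_n{\bf 1}_{A_n}$. Then $\|S\tilde h_n\|_Y>\rho$. Considering at each point $x$ the first $n$ with $x\in A_n$, we see that $\sum_n|\tilde h_n|\le Cm+1$. Hence the functions $H_n^\pm=\sum_{j\ge n}(\tilde h_j)_\pm$ decrease to $0$ and are dominated by a multiple of $m$. By Proposition \ref{mono}, $\|SH_n^\pm\|_Y\to0$. Since
\[
\tilde h_n=H_n^+-H_{n+1}^+-H_n^-+H_{n+1}^-,
\]
we get $\|S\tilde h_n\|_Y\to0$, a contradiction.\qed

\section{Applications}\label{app}

\noindent
We begin with concrete spaces. For $\alpha\in(0,1)$, let $Y_\alpha$ be the space of those $u\in X$ for which $u/\delta^s$ extends to an element of $C^{0,\alpha}(\overline\Omega)$, with the norm of this extension. Let $Y_0=X\cap C^0_\delta(\overline\Omega)$. We use two known estimates for a bounded $C^{1,1}$ domain $\Omega\subset\R^N$, $N\ge2$. Iannizzotto \& Mosconi \cite{IM2} proved that, for $p>1$ and $r>N/s$, there are $\alpha_0\in(0,s]$ and $C>0$ such that
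\begin{equation}\label{fine}
\|Sg\|_{Y_{\alpha_0}}\le C\|g\|_r^{1/(p-1)}\qquad\text{for all }g\in L^r(\Omega).
\end{equation}
Ros-Oton \& Serra \cite[Theorem 1.2]{RS} proved that, for $p=2$ and every $\alpha<s$,
\begin{equation}\label{fine2}
\|Sg\|_{Y_\alpha}\le C_\alpha\|g\|_\infty\qquad\text{for all }g\in L^\infty(\Omega).
\end{equation}

\begin{thm}\label{concrete}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^{1,1}$ domain.
\begin{itemize}
\item[$(i)$] If $r>N/s$ and $0\le\alpha<\alpha_0$, then $Y_\alpha$ is regular. In particular, Theorem \ref{main} applies to $Y=X\cap C^0_\delta(\overline\Omega)$ and $Z=X$.
\item[$(ii)$] If $p=2$ and $m=1$, then $Y_\alpha$ is regular if and only if $\alpha<s$. For $\alpha\in[s,1)$ there is a bounded Carath\'eodory function $f$ whose energy has a $Y_\alpha$-local minimizer which is not an $X$-local minimizer.
\end{itemize}
\end{thm}
\begin{proof}
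Let $g_n\rightsquigarrow g$. In case $(i)$, and in case $(ii)$ with $\alpha<s$, the sequence $(Sg_n)$ is bounded in $Y_{\alpha'}$ for some $\alpha'>\alpha$, by \eqref{fine} or \eqref{fine2}. It converges to $Sg$ in $X$, and hence in $Y_\alpha$ by Ascoli's theorem.

Now let $p=2$ and $\alpha\ge s$. Take $\psi\in C^\infty_c(B_1(0))$ with $\psi(0)=1$, and $x_n\in\Omega$ with $\delta(x_n)=2\rho_n\to0$. Put $v_n(x)=\rho_n^{2s}\psi((x-x_n)/\rho_n)$. In $\Omega$, the function $Lv_n$ is a fixed multiple of $((-\Delta)^s\psi)((x-x_n)/\rho_n)$. Since $(-\Delta)^s\psi$ is bounded and vanishes at infinity, $Lv_n\rightsquigarrow0$. On the other hand, $v_n/\delta^s$ equals $2^{-s}\rho_n^s$ at $x_n$ and vanishes on $\partial B_{\rho_n}(x_n)$. Thus $\|v_n\|_{Y_\alpha}\ge2^{-s}\rho_n^{s-\alpha}$, and $Y_\alpha$ is not regular. Its norm is lower semicontinuous on $X$ by Ascoli's theorem, so the proof of Theorem \ref{char} provides $f$.
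\end{proof}

\noindent
Similarly, let $p=2$, $m=1$ and $2\le\sigma\le\infty$, with $\Omega$ any bounded open set. The test space $\{u\in X:Lu\in L^\sigma(\Omega)\}$ has the lower semicontinuous norm $\|Lu\|_\sigma$. It is regular for $\sigma<\infty$, by dominated convergence. For $\sigma=\infty$ it is not, as the indicators of shrinking balls show. So it has property $(c)$ exactly when $\sigma<\infty$.

In multiplicity proofs one often truncates the reaction, for instance at a subsolution and a supersolution. The two energies then need not agree on any open subset of $X$. Nevertheless, the critical groups do not change.

\begin{thm}
Let $\Omega$ and $r$ be as in Theorem \ref{concrete}$(i)$, let $f,\tilde f$ satisfy \eqref{gc}, and let $u_0$ solve \eqref{bvp}. Suppose that, for some $\rho>0$,
\[
\tilde f(x,t)=f(x,t)\qquad\text{whenever }|t-u_0(x)|\le\rho\,\delta(x)^s.
\]
Then the energies of $f$ and $\tilde f$ have isomorphic critical groups in $X$ at $u_0$.
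\end{thm}
\begin{proof}
The function $u_0$ solves both problems, and the two energies differ by a constant on a neighborhood of $u_0$ in $Y_0$. By excision their critical groups in $Y_0$ agree. Apply Theorem \ref{main}$(iii)$ to both.
\end{proof}

\noindent
Our last application shows that, for bounded minimizers, only an upper bound on $F$ is needed, and that this bound is optimal.

\begin{thm}
Let $sp<N$ and $m=1$. Let $f$ be a Carath\'eodory function which is bounded on $\Omega\times[-k,k]$ for every $k$, and let $u_0\in X\cap L^\infty(\Omega)$. Consider the condition
\begin{equation}\label{one}
F(x,t)\le a(1+|t|^q)\qquad\text{for some $a>0$, a.e.\ $x\in\Omega$ and all $t\in\R$.}
\end{equation}
\begin{itemize}
\item[$(i)$] If \eqref{one} holds, $Y$ is regular, and $u_0$ is a $Y$-local minimizer of $\Phi:X\to(-\infty,\infty]$, then $u_0$ is a local minimizer for the $L^q$-norm, and hence in $X$.
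\item[$(ii)$] If $f=f(t)$, $F$ is bounded below and \eqref{one} fails, then $u_0$ is not an $X$-local minimizer.
\end{itemize}
\end{thm}
\begin{proof}
$(i)$ Let $k=\|u_0\|_\infty+1$ and
\[
\tilde f(x,t)=f(x,T_{k+1}t)+b\,{\rm sgn}(t)|G_kt|^{q-1},\qquad b>0.
\]
This function satisfies a bound of the form \eqref{gc}. Its primitive $\tilde F$ equals $F+b|G_kt|^q/q$ for $|t|\le k+1$, and is at least $b|G_kt|^q/q-C|t|$ for all $t$. By \eqref{one}, $\tilde F\ge F$ if $b$ is large. So the corresponding energy satisfies $\tilde\Phi\le\Phi$, with equality when $\|u\|_\infty\le k$. Hence $u_0$ is a local minimizer of $\tilde\Phi$ in the regular space $Y\cap L^\infty(\Omega)$, normed by the sum of the two norms. By Theorem \ref{main} it is an $L^q$-local minimizer of $\tilde\Phi$, and therefore of $\Phi$.

$(ii)$ Choose $t_n$ with $|t_n|\to\infty$ and $F(t_n)/|t_n|^q\to\infty$. Fix $x_0\in\Omega$, $\eps>0$ and $\psi\in C_c^\infty(\R^N)$ with $\psi=1$ on $B_1(0)$. Define $\rho_n$ by $|t_n|^q\rho_n^N=\eps^q$, and for large $n$ put
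\[
\psi_n(x)=2t_n\,\psi\Big(\frac{x-x_0}{\rho_n}\Big),\qquad u_n=T_{|t_n|}(u_0+\psi_n).
\]
By scaling, $\|\psi_n\|_X=C\eps$. The increment of $u_n-u_0$ between $x$ and $y$ is at most $|\psi_n(x)-\psi_n(y)|+|u_0(x)-u_0(y)|$ in absolute value, and it vanishes unless $x$ or $y$ lies in ${\rm supp}\,\psi_n$. Hence $\limsup_n\|u_n-u_0\|_X\le C\eps$. Since $u_n=t_n$ on $B_{\rho_n}(x_0)$,
\[
\int_\Omega F(u_n)\,dx\ge|B_1(0)|\,\eps^q\,\frac{F(t_n)}{|t_n|^q}-C\to\infty.
\]
So $\Phi$ is unbounded below in every neighborhood of $u_0$.
\end{proof}

\section{Final comments and open questions}\label{fin}

\noindent
The proofs of Theorems \ref{def} and \ref{main} use only that $E$ is strictly convex and $C^1$, that $S$ is continuous, the Sobolev and Rellich embeddings, and \eqref{trunc}. They therefore apply without change to symmetric measurable kernels comparable with $|x-y|^{-N-sp}$. They also apply to $E(u)=\|\nabla u\|_p^p/p$ on $W^{1,p}_0(\Omega)$. In particular, the conclusion of Chang's theorem \cite{C} holds for Carath\'eodory reactions of critical growth and for non-isolated solutions.

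When $sp<N$, the space $L^q(\Omega)$ in the definition of a test space cannot be replaced by $L^\sigma(\Omega)$ with $\sigma<q$. For $f=|t|^{q-2}t$ the origin is an $X$-local minimizer. However, concentrating a function of negative energy by the critical scaling preserves its energy and sends its $L^\sigma$-norm to $0$.

One case is left open by Theorem \ref{char}: we do not know whether $(c)$ implies $(a)$ when $p\ne2$ and $Y$ is not solid. By Proposition \ref{mono}, it would suffice to show that \eqref{reg} holds for all sequences as soon as it holds for monotone ones.

\end{document}
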